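\documentclass[twocolumn,pra,floatfix]{revtex4}

\usepackage{bm}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\vect}[1]{\bm{#1}}
\newcommand{\ten}[1]{\bm{\mathsf{#1}}}
\newcommand{\trace}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\kB}{k_\mathrm{B}}
\newcommand{\wP}{\omega_\mathrm{P}}
\newcommand{\wS}{\omega_\mathrm{S}}
\newcommand{\dip}{\hat{\vect{d}}}
\newcommand{\Fim}{F_\mathrm{im}}
\newcommand{\bFim}{\bar F_\mathrm{im}}

\begin{document}

\title{Saturation of thermal Casimir--Polder forces on polar molecules
to all orders in the coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the high-temperature saturation of the Casimir--Polder
force on a polar molecule, so far known in second-order perturbation
theory, holds for the exact dynamics of a rigid rotor coupled to a
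thermal electromagnetic field. The time-averaged force differs from the
electrostatic image force by at most an explicit amount, for any
coupling strength and any initial rotational state of finite energy.
The bound does not grow with time, so it covers the whole course of
thermalisation. It is governed by the thermal rotation frequency rather
than the photon number. Near a Drude metal plane the difference
vanishes for long averaging times and heavy molecules, a limit in which
the photon number diverges. For YbF at $30$ to $200\,$nm from an Au
surface at room temperature it is at most $5.5\%$ of the maximal image
force, with retardation and absorption included. At thermal equilibrium
the relative difference is at most $\hbar\omega_A/(4\kB T)$, however
large the distance, where $\omega_A$ is the lowest rotational
transition frequency.
\end{abstract}

\maketitle


\section{Introduction}
\label{Sec1}

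A cold polar molecule close to a room-temperature surface is far from
equilibrium with its surroundings. Its rotational transition frequency
$\omega_A$ satisfies $\hbar\omega_A\ll\kB T$, so it meets a large number
of resonant thermal photons. The Casimir--Polder (CP) force
\cite{Casimir48} on it has a non-resonant and a resonant part
\cite{ThermoCP}, each proportional to $\kB T/(\hbar\omega_A)$. Ellingsen,
Buhmann and Scheel \cite{EBS09} found that these parts nearly cancel
close to a metal (see also Ref.~\cite{Gorza06}). The force on a
ground-state molecule of dipole moment $d$ at distance $z_A$ saturates
at
\begin{equation}
\label{eq:sat}
F\approx-\frac{d^2}{16\pi\varepsilon_0z_A^4}\,.
\end{equation}
They followed the subsequent thermalisation by means of rate equations.

The same authors later showed that the non-retarded potential of an
energy eigenstate is nearly independent of temperature, first for a
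plane \cite{EBS10} and then for conductors of arbitrary shape
\cite{EBS11}. It is the mean energy of the dipole in the field of its
electrostatic images, and the leading corrections are known
\cite{EBS11,EBS12}. Bimonte \emph{et al.}\ \cite{Bimonte16} obtained the
corresponding level shifts of a rigid rotor near a curved dielectric.

All of these results are of second order in the molecule--field
coupling, and it is not evident that the cancellation survives at higher
orders. For YbF at $300\,$K, each of the cancelling terms is about $870$
times their sum. The next term of the Lifshitz expansion is of order
$\kB T[2U/(\hbar\omega_A)]^2$, where $U$ is the second-order potential,
and it is comparable to $U$ at $z_A\approx30\,$nm. As $\omega_A\to0$, the
coupling exceeds the level spacing at any given distance. Moreover, the
perturbation series is not uniform in time.

Exact expressions for the force in terms of the dipole correlation
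function are available, both at zero temperature
\cite{Buhmann04,Intravaia16} and in the form of Meir--Wingreen formulae
\cite{Meir92,Wang23}. For a nonlinear system such as a rotor that
function is unknown. It is usually found from the Markov approximation,
which can give wrong forces beyond second order \cite{Intravaia16}.

In this article, we bound the exact force without solving the dynamics.
Its time average is the second-order force averaged over a positive
distribution of transition frequencies, and the width of that
distribution can be bounded for all times. The result is
Eq.~(\ref{eq:main}). We evaluate it for metal bodies of arbitrary shape
in the non-retarded limit and for a metal plane with full retardation,
and then treat the fully thermalised molecule.


\section{Casimir--Polder force at arbitrary coupling}
\label{Sec2}

The molecule is a rigid rotor held at $\vect{r}_{\!A}$. Its Hamiltonian
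$\hat H_A$ has levels $BJ(J+1)$ with $B=\hbar\omega_A/2$, and its dipole
operator $\dip$ has commuting components and fixed length $d$. It couples
to the field of reciprocal, absorbing bodies in the electric-dipole
approximation \cite{ThermoCP,Buhmann04}:
\begin{equation}
\label{eq:H}
\hat H=\hat H_A+\sum_\nu\hbar\omega_\nu\hat b_\nu^\dagger\hat b_\nu
-\sum_\nu\dip\cdot\vect{g}_\nu(\hat b_\nu+\hat b_\nu^\dagger).
\end{equation}
The couplings $\vect{g}_\nu$ are real. If $\partial$ denotes the spatial
derivative along a chosen direction and
$\vect{g}'_\nu=\partial\vect{g}_\nu$, the force along that direction is
\begin{equation}
\hat F=-\partial\hat H
=\sum_\nu\dip\cdot\vect{g}'_\nu(\hat b_\nu+\hat b_\nu^\dagger).
\end{equation}

A non-perturbative treatment needs an ultraviolet regularisation. We
average the field with a smooth, normalised, spherically symmetric
weight $w\ge0$, supported in a ball of radius $a$ which lies in vacuum.
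This multiplies any solution of the Helmholtz equation with wave number
$k=\omega/c$ by
\begin{equation}
f(\omega)=\int\dif^3r\,w(r)\,\frac{\sin kr}{kr}\,.
\end{equation}
In terms of the Green tensor $\ten{G}$ and its scattering part
$\ten{G}^{(1)}$, the spectral densities are then
\begin{align}
\sum_\nu\vect{g}_\nu\vect{g}_\nu\delta(\omega-\omega_\nu)
&=\frac{\hbar f^2k^2}{\pi\varepsilon_0}
\im\ten{G}(\vect{r}_{\!A},\vect{r}_{\!A},\omega),\label{eq:J}\\
\sum_\nu\vect{g}'_\nu\vect{g}_\nu\delta(\omega-\omega_\nu)
&=\frac{\hbar}{\pi\varepsilon_0}\im\ten{K}(\omega),\label{eq:Jp}
\end{align}
where
\begin{equation}
\ten{K}(\omega)=f^2k^2\,\partial
\ten{G}^{(1)}(\vect{r},\vect{r}_{\!A},\omega)
\big|_{\vect{r}=\vect{r}_{\!A}}
\end{equation}
obeys the Kramers--Kronig relations and
$\ten{K}(-\omega)=\ten{K}^*(\omega)$.

We write $\omega_T=\kB T/\hbar$, $\xi_N=2\pi N\omega_T$ and
$n(\omega)=(e^{\omega/\omega_T}-1)^{-1}$ for either sign of $\omega$.
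Further, $\ten{A}\!:\!\ten{B}=\sum_{ij}A_{ij}B_{ij}$, and $\|\ten{A}\|$ is
the operator norm. We assume that the averaged field has finite variance
and that $(n+1)\im\ten{K}$ is bounded and integrable, as is the case in
Sec.~\ref{Sec3}.

At $t=0$ the field is thermal and uncorrelated with the molecule. The
molecule may be in any state of finite mean energy $E_0$, coherent or
not. We compare the exact force $F(t)=\langle\hat F(t)\rangle$ with the
image force
\begin{equation}
\label{eq:Fim}
\Fim(t)=\langle\dip(t)\dip(t)\rangle\!:\!\bm{\Phi}_0,\quad
\bm{\Phi}_0=\frac{\ten{K}(0)+\ten{K}^\mathsf{T}(0)}{2\varepsilon_0}\,.
\end{equation}
A bar denotes the average over $0\le t\le\tau$, so that $\tau\bar F$ is
the impulse delivered to the molecule.

Operator calculations are done with finitely many modes, and the
continuum limit is taken afterwards at fixed $\tau$. Since $\dip$ is
bounded, Wick's theorem bounds the term of order $2m$ in the Dyson
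series of a dipole correlation function by
$(\mathrm{const}\times\tau)^{2m}(2m-1)!!/(2m)!$. The series thus converges
for all $\tau$, uniformly in the discretisation, and the dipole
correlations converge together with those of the free field.


\subsection{Exact time-averaged force}

The Heisenberg equation of a mode is solved by
$\hat b_\nu(t)=e^{-\mi\omega_\nu t}\hat b_\nu+\hat Q_\nu(t)$ with
\begin{equation}
\hat Q_\nu(t)=\frac{\mi}{\hbar}\int_0^t\dif t'\,
e^{-\mi\omega_\nu(t-t')}\vect{g}_\nu\cdot\dip(t').
\end{equation}
The initial state obeys
$\hat b_\nu\hat\rho_0=e^{-\omega_\nu/\omega_T}\hat\rho_0\hat b_\nu$. Hence
$\langle\hat A\hat b_\nu\rangle=n_\nu\langle[\hat b_\nu,\hat A]\rangle$ for
any bounded $\hat A$, where $n_\nu=n(\omega_\nu)$. We take
$\hat A=\hat d_i(t)$ and use $[\hat b_\nu(t),\hat d_i(t)]=0$ to find
\begin{equation}
\langle\hat d_i\hat b_\nu\rangle
=(n_\nu+1)\langle\hat d_i\hat Q_\nu\rangle
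-n_\nu\langle\hat Q_\nu\hat d_i\rangle,
\end{equation}
with all operators at time $t$. Multiplying by $g'_{\nu i}$, summing and
adding the complex conjugate gives
\begin{equation}
\label{eq:Ft}
F(t)=2\re\frac{\mi}{\hbar}\int_0^t\dif t'\,
\ten{C}(t-t')\!:\!\langle\dip(t)\dip(t')\rangle
\end{equation}
with
\begin{equation}
\ten{C}(\sigma)=\sum_\nu\vect{g}'_\nu\vect{g}_\nu
\bigl[(n_\nu+1)e^{-\mi\omega_\nu\sigma}
+n_\nu e^{\mi\omega_\nu\sigma}\bigr].
\end{equation}
This is the finite-temperature form of the expression used in
Refs.~\cite{Buhmann04,Intravaia16}.

We now introduce the spectrum of the exact dipole operator on the
interval $[0,\tau]$,
\begin{equation}
S_{ij}(\omega)=\frac{\langle\hat X_i^\dagger\hat X_j\rangle}{2\pi\tau},
\quad
\hat{\vect{X}}=\int_0^\tau\dif t\,e^{-\mi\omega t}\dip(t).
\end{equation}
The matrix $\ten{S}$ is positive semidefinite, whether or not the state
is stationary. By Parseval's theorem $\int\dif\omega\,\ten{S}$ is the time
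average of $\langle\dip\dip\rangle$, so that
\begin{equation}
P(\omega)=\trace\ten{S}(\omega)/d^2
\end{equation}
is a probability density.

Averaging Eq.~(\ref{eq:Ft}) over $t$ and setting $\sigma=t-t'$ yields
\begin{equation}
\bar F=2\re\frac{\mi}{\hbar}\int_0^\infty\!\dif\sigma\,
\ten{C}(\sigma)\!:\!\int\dif\omega\,e^{-\mi\omega\sigma}\ten{S}(\omega).
\end{equation}
The $\omega$-integral is bounded and vanishes for $\sigma>\tau$. In the
continuum $\ten{C}$ is square integrable, so Plancherel's theorem gives
\begin{equation}
\label{eq:exact}
\bar F=\int_{-\infty}^\infty\dif\omega\,
\ten{S}(\omega)\!:\!\bm{\Phi}(\omega),\quad
\bm{\Phi}=\bm{\phi}+\bm{\phi}^\dagger,
\end{equation}
where
$\bm{\phi}=(\mi/\hbar)\int_0^\infty\dif\sigma\,
e^{-\mi\omega\sigma}\ten{C}(\sigma)$.
A single mode contributes
\begin{equation}
\frac{\vect{g}'_\nu\vect{g}_\nu}{\hbar}
\biggl[\frac{n_\nu+1}{\omega+\omega_\nu-\mi0}
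+\frac{n_\nu}{\omega-\omega_\nu-\mi0}\biggr]
\end{equation}
to $\bm{\phi}$ and
$2\varepsilon_0\omega_\nu\vect{g}'_\nu\vect{g}_\nu/
\{\hbar[\omega_\nu^2-(\omega+\mi0)^2]\}$ to $\ten{K}$. Partial fractions
and the sum
\begin{equation}
\label{eq:coth}
\omega_T\sum_{N=-\infty}^\infty\frac{\omega}{\omega^2+\xi_N^2}
=n(\omega)+\frac12
\end{equation}
then show, mode by mode, that
\begin{equation}
\label{eq:phi}
\varepsilon_0\bm{\phi}(\omega)=\omega_T\sum_{N=-\infty}^\infty
\frac{\omega\,\ten{K}(\mi|\xi_N|)}{\omega^2+\xi_N^2}
-n(\omega)\ten{K}^*(\omega).
\end{equation}
These are the non-resonant and resonant terms of perturbation theory.
The second-order force on an eigenstate $|n\rangle$
\cite{ThermoCP,EBS09} corresponds to the line spectrum
$\ten{S}=\sum_k\vect{d}_{nk}\vect{d}_{kn}\delta(\omega-\omega_{kn})$. All
higher orders only redistribute the weight of $\ten{S}$.


\subsection{Width of the dipole spectrum}

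To limit this redistribution we first bound the rotational energy. We
use the conservation of energy and entropy of the total system, as is
common in strong-coupling thermodynamics \cite{Esposito10}.

Let $Z_F$ be the partition function of the free field. The quantity
$\langle\hat H\rangle+\kB T\trace\hat\rho\ln\hat\rho$ is constant in time.
The initial interaction energy vanishes and the initial molecular
entropy is non-negative, so
\begin{equation}
\label{eq:cons}
\langle\hat H\rangle+\kB T\trace\hat\rho\ln\hat\rho
\le E_0-\kB T\ln Z_F.
\end{equation}
For $\hat H'=\hat H-\hat H_A/2$, the Gibbs variational principle states
that
\begin{equation}
\label{eq:gibbs}
\langle\hat H'\rangle+\kB T\trace\hat\rho\ln\hat\rho
\ge-\kB T\ln\trace e^{-\hat H'/\kB T}.
\end{equation}

At fixed orientation of the dipole, $\hat H-\hat H_A$ describes displaced
oscillators. Their energy is lowered by at most
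\begin{align}
\label{eq:lambda}
\lambda&=\max_{|\vect{d}|=d}\sum_\nu
\frac{(\vect{d}\cdot\vect{g}_\nu)^2}{\hbar\omega_\nu}\nonumber\\
&=\frac{d^2}{3\varepsilon_0}\int\dif^3r\,w^2+U_\mathrm{max}.
\end{align}
The second line follows from Eq.~(\ref{eq:J}). Its first term comes from
the free-space value $\im\ten{G}=k\ten{I}/(6\pi)$. By the Kramers--Kronig
relation, the scattering part gives the largest electrostatic binding
energy $U_\mathrm{max}$ of the dipole, which is
$d^2/(32\pi\varepsilon_0z_A^3)$ for a metal plane.

The Golden--Thompson inequality
$\trace e^{\hat A+\hat B}\le\trace e^{\hat A}e^{\hat B}$ \cite{Golden65},
applied to $\hat H'=\hat H_A/2+(\hat H-\hat H_A)$, gives
\begin{equation}
\label{eq:GT}
\trace e^{-\hat H'/\kB T}\le Z_F\,e^{\lambda/\kB T}
\sum_J(2J+1)e^{-\kappa J(J+1)}
\end{equation}
with $\kappa=B/(2\kB T)$. By convexity, the term with $J\ge1$ is at most
the integral of $e^{-\kappa x}$ from $J^2-1$ to $(J+1)^2-1$. The sum is
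thus at most $1+1/\kappa$. Subtracting Eq.~(\ref{eq:gibbs}) from
Eq.~(\ref{eq:cons}), we obtain for all times
\begin{equation}
\label{eq:energy}
\langle\hat H_A(t)\rangle\le
2\bigl[E_0+\lambda+\kB T\ln(1+4\omega_T/\omega_A)\bigr].
\end{equation}

Because $\dip$ commutes with the interaction, its velocity is
$\hat{\vect{v}}=(\mi/\hbar)[\hat H_A,\dip]$. The scalar
$\hat{\vect{v}}^2$ is diagonal in $J$. The transitions to $J+1$ and $J-1$
have strengths $d^2(J+1)/(2J+1)$ and $d^2J/(2J+1)$, so its eigenvalues
are
\begin{equation}
d^2\omega_A^2\,\frac{(J+1)^3+J^3}{2J+1}=d^2\omega_A^2[J(J+1)+1].
\end{equation}
Equation~(\ref{eq:energy}) therefore implies
$\langle\hat{\vect{v}}^2(t)\rangle\le d^2\Omega^2$, where
\begin{equation}
\label{eq:Omega}
\Omega^2=\omega_A^2+4\omega_A\biggl[\frac{E_0+\lambda}{\hbar}
+\omega_T\ln\Bigl(1+\frac{4\omega_T}{\omega_A}\Bigr)\biggr].
\end{equation}

Let $\hat{\vect{Y}}=\int_0^\tau\dif t\,e^{-\mi\omega t}\hat{\vect{v}}(t)$.
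Integration by parts produces two boundary terms of length $d$, whence
\begin{equation}
|\omega|\langle\hat{\vect{X}}^\dagger\!\cdot\hat{\vect{X}}\rangle^{1/2}
\le\langle\hat{\vect{Y}}^\dagger\!\cdot\hat{\vect{Y}}\rangle^{1/2}+2d.
\end{equation}
Choose any $W>0$ and put $\omega_W=\min(|\omega|,W)$. We multiply the
last inequality by $\omega_W/|\omega|\le1$ and take the $L^2$ norm with
measure $\dif\omega/(2\pi\tau)$. By Parseval's theorem the first term on
the right contributes at most $d\Omega$. For the second we use
$\int\dif\omega\,\omega_W^2/\omega^2=4W$. The result is
\begin{equation}
\label{eq:moment}
\int\dif\omega\,\omega_W^2P(\omega)\le\Omega_\tau^2,\quad
\Omega_\tau=\Omega+\sqrt{\frac{8W}{\pi\tau}}\,.
\end{equation}
Since $\omega_W^2$ is bounded and continuous, this inequality carries
over to the continuum of modes.


\subsection{Saturation of the exact force}

Let $F_0$ be a force scale and $p$ a polynomial of degree at most two
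with non-negative coefficients. Suppose that the second-order
function $\bm{\Phi}$ satisfies
\begin{equation}
\label{eq:hyp}
d^2\|\bm{\Phi}(\omega)-\bm{\Phi}_0\|\le F_0\,p(\omega_W)
\end{equation}
for all real $\omega$. This condition concerns only the classical Green
tensor and the temperature. Then, \emph{for any coupling strength and
every $\tau>0$,}
\begin{equation}
\label{eq:main}
|\bar F-\bFim|\le F_0\,p(\Omega_\tau).
\end{equation}

To prove this, note that Eqs.~(\ref{eq:Fim}) and (\ref{eq:exact}) give
$\bar F-\bFim=\int\dif\omega\,\ten{S}\!:\!(\bm{\Phi}-\bm{\Phi}_0)$.
Positivity of $\ten{S}$ implies
$|\ten{S}\!:\!\ten{A}|\le\|\ten{A}\|\trace\ten{S}$, so the modulus of the
difference is at most $F_0\int\dif\omega\,P(\omega)p(\omega_W)$. By
Eq.~(\ref{eq:moment}) and the Cauchy--Schwarz inequality, the means of
$\omega_W^2$ and $\omega_W$ are at most $\Omega_\tau^2$ and $\Omega_\tau$.
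This establishes Eq.~(\ref{eq:main}).

The bound decreases with $\tau$. By subtraction, three times the same
bound holds for the average over $[\tau,2\tau]$, so each stage of the
thermalisation is controlled separately. The photon number
$\omega_T/\omega_A$ enters only through the logarithm in
Eq.~(\ref{eq:Omega}). Up to that logarithm, and for
$E_0+\lambda\lesssim\kB T$, $\Omega$ is of the order of the thermal
rotation frequency $\sqrt{2\omega_A\omega_T}$.

In particular, $\Omega\to0$ as $\omega_A\to0$ at fixed $T$, $d$, $E_0$ and
geometry. Suppose that $\bm{\Phi}$ is bounded and tends to $\bm{\Phi}_0$
as $\omega\to0$. For any $\epsilon>0$, Eq.~(\ref{eq:hyp}) then holds with
$p(\omega)=\epsilon+M\omega^2$ and suitable $M$ and $W$. It follows that
\begin{equation}
\label{eq:limit}
\bar F-\bFim\to0\quad\text{as }\omega_A\to0,\ \tau\to\infty,
\end{equation}
regardless of how the two limits are approached. For symmetric
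$\ten{K}$, the condition at $\omega=0$ reads
$\re\ten{K}(\omega)-\ten{K}(0)=o(\omega)$. This is the counterpart for the
force of class (i) in the second-order classification of
Ref.~\cite{EBS11}.


\section{Molecule near a metal surface}
\label{Sec3}

We now verify Eq.~(\ref{eq:hyp}) for the Drude permittivity
\begin{equation}
\varepsilon(\omega)=1-\frac{\wP^2}{\omega(\omega+\mi\gamma)}\,.
\end{equation}
Consider a contribution $\ten{K}_*R(\omega)$ to $\ten{K}$, where
$\ten{K}_*$ is real and constant and $R$ is a scalar with $R(0)=1$. By
Eqs.~(\ref{eq:coth}) and (\ref{eq:phi}), it contributes
$\ten{K}_*(1+\psi_\mathrm{nr}+\psi_\mathrm{r})/(2\varepsilon_0)$ to
$\bm{\phi}$, with
\begin{align}
\psi_\mathrm{nr}&=4\omega_T\sum_{N=1}^\infty
\frac{\omega[R(\mi\xi_N)-1]}{\omega^2+\xi_N^2}\,,\\
\psi_\mathrm{r}&=-2n(\omega)[R^*(\omega)-1].
\end{align}
Its share of $\|\bm{\Phi}-\bm{\Phi}_0\|$ is therefore at most
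$\|\ten{K}_*\|(|\psi_\mathrm{nr}|+|\psi_\mathrm{r}|)/\varepsilon_0$.

For the resonant term we will use
\begin{equation}
\label{eq:n}
|n(\omega)|\le1+n(|\omega|)\le1+\omega_T/|\omega|.
\end{equation}
For the non-resonant term we will find $\delta$ and $t_1$ such that
\begin{equation}
\label{eq:imag}
|R(\mi\xi)-1|\le\delta+\min(1,t_1^2\xi^2).
\end{equation}
The sum over $N\ge1$ of a decreasing function of $\xi_N$ is at most its
integral divided by $2\pi\omega_T$. We apply this to
$|\omega|/(\omega^2+\xi^2)$ and to $|\omega|\min(\xi^{-2},t_1^2)$ and
obtain
\begin{equation}
\label{eq:psinr}
|\psi_\mathrm{nr}|\le\delta+\min\Bigl(1,\frac4\pi t_1|\omega|\Bigr)
\le\delta+\frac4\pi t_1\omega_W.
\end{equation}
The last step requires $t_1W\ge\pi/4$, which holds for both choices of
$W$ below.


\subsection{Non-retarded limit for arbitrary shapes}

In the non-retarded model the molecule couples only to the Coulomb field
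of the body. No regularisation is needed, so $f=1$ and
$\lambda=U_\mathrm{max}$. Outside a smooth, bounded, isolated body, the
expansion in electrostatic eigenmodes \cite{Mayergoyz05} reads
\begin{equation}
k^2\ten{G}^{(1)}(\vect{r},\vect{r}',\omega)
=\sum_m\frac{L_m(\varepsilon-1)\,\vect{e}_m(\vect{r})\vect{e}_m(\vect{r}')}
{1+L_m(\varepsilon-1)}\,.
\end{equation}
The real fields $\vect{e}_m$ and the depolarisation factors $0<L_m\le1$
depend only on the shape, and the $L_m$ accumulate only at $1/2$. Hence
$\ten{K}=\sum_m\ten{K}_mR_m$ with
$\ten{K}_m=(\partial\vect{e}_m)\vect{e}_m$ and
\begin{equation}
R_m(\omega)=\frac{\omega_m^2}{\omega_m^2-\omega^2-\mi\gamma\omega}\,,
\quad\omega_m^2=L_m\wP^2.
\end{equation}
Let $\wS=\inf_m\omega_m>0$ and assume $\gamma\le\wS/10$.

On the imaginary axis, $0\le1-R_m\le\min[1,(\xi^2+\gamma\xi)/\wS^2]$.
Since $\gamma\xi\le\gamma^2+\xi^2/4$, Eq.~(\ref{eq:imag}) holds with
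$\delta=\gamma^2/\wS^2$ and $t_1^2=5/(4\wS^2)$.

On the real axis, the denominator of $R_m$ has modulus at least
$\omega_m^2/2$ if $\omega^2\le\omega_m^2/2$. Otherwise its modulus is at
least $\gamma(\omega_m^2-\gamma^2/4)^{1/2}$, while
$|\omega+\mi\gamma|\le1.01|\omega|$. In both cases
\begin{equation}
|R_m(\omega)-1|\le\frac{2\gamma|\omega|}{\wS^2}
+\frac{1.1\,\omega^2}{\gamma\wS}\,.
\end{equation}
For $|\omega|\ge W=2\wP$ one has $|R_m-1|\le4/3$, so $|\omega|$ may be
replaced by $\omega_W$ on the right.

With Eqs.~(\ref{eq:n}) and (\ref{eq:psinr}), this proves
Eq.~(\ref{eq:hyp}) for $F_0=d^2\sum_m\|\ten{K}_m\|/\varepsilon_0$ and
\begin{equation}
\label{eq:pnr}
p(\omega)=\frac{\gamma^2}{\wS^2}+\frac{1.5\,\omega}{\wS}
+(\omega+\omega_T)\biggl(\frac{4\gamma}{\wS^2}
+\frac{2.2\,\omega}{\gamma\wS}\biggr).
\end{equation}
The sum in $F_0$ converges by the Cauchy--Schwarz inequality, because
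$\sum_m|\vect{e}_m|^2$ and $\sum_m|\partial\vect{e}_m|^2$ are given by the
static Green tensor and its derivatives. The shape enters $p$ only
through the lowest plasmon frequency.

A plane is described by a single term with $\wS=\wP/\sqrt2$ and
$\ten{K}(0)=-3\operatorname{diag}(1,1,2)/(64\pi z_A^4)$. For the normal
force,
\begin{equation}
\label{eq:plane}
F_0=\frac{3d^2}{32\pi\varepsilon_0z_A^4}\,,\quad
\Fim=-\frac{F_0}{2}\biggl(1+\frac{\langle\hat d_z^2\rangle}{d^2}\biggr).
\end{equation}
Thus $F_0$ is the maximal image force, and $\Fim$ reduces to
Eq.~(\ref{eq:sat}) for an isotropic state.


\subsection{Plane surface with retardation}
\label{Sec3B}

We next use the full Green tensor of a half space \cite{Tomas95,EBS09}.
We assume $\gamma\le\wP/10$, $\omega_T\le0.09\,\wP$, $a\le c/(2\wP)$ and
$z_A\ge20a$. We also take $\int\dif^3r\,w^2\le1/(4a^3)$, which holds for a
nearly uniform $w$.

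The tensor $\ten{K}$ is diagonal, with the same static value as before.
Let $y=2\omega z_A/c$ and $x=-2\mi\beta z_A$, where $\beta$ is the normal
wave number in vacuum. Each diagonal element, divided by its static
value, equals $R=f^2\tilde R$ with
\begin{equation}
\label{eq:Rt}
\tilde R=\frac16\int_{-\mi y}^\infty\dif x\,e^{-x}
\bigl(x^3r_p+y^2x\,r'\bigr).
\end{equation}
Here $r'=r_s$ for the $xx$ and $yy$ elements and $r'=r_p$ for the $zz$
element. The Fresnel coefficients are
\begin{equation}
r_s=\frac{1-\zeta}{1+\zeta},\quad
r_p=\frac{\varepsilon-\zeta}{\varepsilon+\zeta},\quad
\zeta^2=1-(\varepsilon-1)u,
\end{equation}
with $u=y^2/x^2$ and $\re(x\zeta)>0$. We abbreviate
$\mu=|\varepsilon-1|^{-1/2}$ and $y_\mathrm{P}=2\wP z_A/c$.

\emph{Imaginary frequencies.} Put $y=\mi\eta$. Then $x\ge\eta$,
$0\le r_p\le1$ and $-1\le r_s\le0$, so that
\begin{equation}
0\le\tilde R\le e^{-\eta}
\bigl(1+\eta+\tfrac23\eta^2+\tfrac13\eta^3\bigr).
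\end{equation}
With $b=\xi a/c\le\eta/40$ we have $1\le f\le\min(e^b,e^{b^2/6})$.
Maximising $1+\eta$, $2\eta^2/3$ and $\eta^3/3$ separately against
$e^{-0.95\eta}$ gives $R\le1.01+0.41+0.53$. Hence
\begin{equation}
\label{eq:R1}
|R(\mi\xi)-1|\le1.
\end{equation}

Next, $1-r_p\le2\mu^2\zeta\le2(\mu^2+\mu\eta/x)$. The missing range
$0\le x\le\eta$ and the term with $r'$ together contribute at most
$\eta^2/6$ to $|\tilde R-1|$. Therefore
\begin{equation}
|\tilde R-1|\le\tfrac16\eta^2+2\mu^2+\tfrac23\mu\eta
\le\tfrac12\eta^2+\tfrac73\mu^2,
\end{equation}
where $\mu^2=\xi(\xi+\gamma)/\wP^2$. In addition,
$0\le R-\tilde R=R(1-f^{-2})\le2b^2/3$. Thus Eq.~(\ref{eq:imag}) holds
with
\begin{equation}
\label{eq:t1}
\delta=\frac{3\gamma^2}{\wP^2}\,,\quad
t_1^2=0.6\Bigl(\frac{2z_A}{c}\Bigr)^2+\frac{3}{\wP^2}\,.
\end{equation}

\emph{Real frequencies.} It suffices to consider $\omega>0$. If $x$ lies
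in the fourth quadrant, so does $x\zeta$, because $\im\varepsilon>0$.
Hence there is no branch cut in this quadrant, $\re\zeta>0$ and
$|r_s|\le1$. With $v=1+u$ one has
\begin{align}
u(\varepsilon+\zeta)&=(1+\zeta)(v-\zeta),\label{eq:id1}\\
v^2-\zeta^2&=u(\varepsilon+1+u).\label{eq:id2}
\end{align}
As $\im(\varepsilon+u)>0$, $r_p$ has no pole there either. We may thus
integrate along $x=s-\mi y$, $s\ge0$, where $|u|\le1$.

For $\omega\le0.3\,\wP$ we have $\mu\le1/3$. From
$|\zeta|^2\le1+|u|/\mu^2$ it follows that
$|\varepsilon+\zeta|\ge\mu^{-2}-1-|\zeta|\ge1/(2\mu^2)$, and so
\begin{equation}
|1-r_p|\le4(\mu^2+\mu y/|x|),\quad|r'|\le2.5.
\end{equation}
By Taylor's theorem, $\frac16\int\dif x\,x^3e^{-x}$ along the contour
differs from unity by at most $y^3/3$. Using $|x|\le s+y$, we find
\begin{multline}
|\tilde R-1|\le\tfrac13y^3+\tfrac{2.5}{6}y^2(1+y)\\
+\tfrac23\bigl[\mu^2(6+2y+y^2+y^3)+\mu y(2+y^2)\bigr].
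\end{multline}
With $\mu\le1/3$, $2\mu y\le\mu^2+y^2$ and $0\le1-f^2\le(ka)^2/3$, this
gives $|R-1|\le5\mu^2+1.5y^2+1.1y^3$. Since
$\mu^2\le\omega(\omega+\gamma)/\wP^2$,
\begin{equation}
\label{eq:low}
|R-1|\le\frac{5\gamma\omega}{\wP^2}+A_1y^2,\quad
A_1=1.5+0.33y_\mathrm{P}+\frac5{y_\mathrm{P}^2}\,.
\end{equation}

For $\omega\ge0.3\,\wP$ the surface plasmon must be controlled. Write
$y=|x|\sin\varphi$, so that $u=\sin^2\!\varphi\,e^{2\mi\varphi}$. Then
$\re v\ge0$, $|v|\le2\cos\varphi$ and
$\im u=2\sin^3\!\varphi\cos\varphi$. Equation~(\ref{eq:id2}) gives
$|v-\zeta|(|v-\zeta|+2|v|)\ge D$ with $D=|u|\im u\le1$. Consequently
\begin{equation}
|v-\zeta|\ge\frac{D}{|v|+\sqrt{|v|^2+D}}\ge\frac{D}{2|1+v|}\,.
\end{equation}
Equation~(\ref{eq:id1}) leads to the decomposition
\begin{equation}
r_p=1+\frac{2u}{1+v}\biggl(\frac1{1+\zeta}-\frac{v}{v-\zeta}\biggr),
\end{equation}
and hence to $|r_p|\le3+4|v|/\im u\le7|x|^3/y^3$. Inserting this in
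Eq.~(\ref{eq:Rt}), we obtain $|\tilde R|\le\frac73y^2h(y)$ with
\begin{equation}
h(y)=\int_0^\infty\!\dif s\,e^{-s}\frac{|x|^6}{y^5}
=y+\frac6y+\frac{72}{y^3}+\frac{720}{y^5}\,.
\end{equation}
This function is convex. For $0.3\,\wP\le\omega\le\sqrt2\,\wP$ it is
therefore at most
\begin{equation}
A_2=\max\bigl\{h(0.3y_\mathrm{P}),\,h(\sqrt2y_\mathrm{P})\bigr\}.
\end{equation}
For $\omega\ge\sqrt2\,\wP$ we have
$|\zeta-1|\le|\varepsilon-1|\le y_\mathrm{P}^2/y^2\le1/2$. Then
$|r_s|,|r_p|\le2y_\mathrm{P}^2/y^2$ and
$|\tilde R|\le\frac23y_\mathrm{P}^2h(y)\le A_2y_\mathrm{P}y/2$, as $h(y)/y$
decreases.

From $h(y)\ge\max(y,2\sqrt6,41/y^2)$ we infer that $A_1\le A_2$, and that
$A_2y^2\ge41$ for $\omega\ge0.3\,\wP$. Throughout this range, therefore,
\begin{equation}
\label{eq:high}
|R-1|\le2.36A_2y^2,\quad|n(\pm\omega)|\le1.05.
\end{equation}
Finally, the Cauchy--Schwarz inequality gives $f^2\le|f|\le2/(ka)$. For
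$\omega\ge W=c/a$ this yields $|R|\le2A_2(z_A/a)^2$, so $\omega$ may be
replaced by $\omega_W$ in the bound~(\ref{eq:high}) on $|R-1|$.

Equations~(\ref{eq:n}), (\ref{eq:psinr}), (\ref{eq:t1}), (\ref{eq:low})
and (\ref{eq:high}) prove Eq.~(\ref{eq:hyp}) with $F_0$ from
Eq.~(\ref{eq:plane}) and
\begin{multline}
\label{eq:pret}
p(\omega)=\frac{3\gamma^2+10\gamma(\omega+\omega_T)}{\wP^2}
+\frac4\pi t_1\omega\\
+\Bigl(\frac{2z_A}{c}\Bigr)^2\omega\,(2A_1\omega_T+5A_2\omega).
\end{multline}

The limit~(\ref{eq:limit}) applies as well. To see this, use
\begin{equation}
r_p-1+\frac2{\varepsilon+1}
=\frac{2\varepsilon(1-\zeta)}{(\varepsilon+\zeta)(\varepsilon+1)}
\end{equation}
and $|1-\zeta|\le|1-\zeta^2|^{1/2}=y/(\mu|x|)$. For $\omega\to0$ the
right-hand side is $O(\mu y/|x|)$, so
$R-1=-2/(\varepsilon+1)+O(\omega^{3/2})$. The real part of the first term
is $O(\omega^2)$, whence $\re R-1=o(\omega)$. Saturation thus becomes
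exact for heavy molecules at every distance $z_A\ge20a$.


\subsection{Examples: LiH and YbF at room temperature}

We take the parameters of Ref.~\cite{EBS09}. For Au,
$\wP=1.37\times10^{16}\,$rad/s and $\gamma=5.32\times10^{13}\,$rad/s. For
LiH, $\omega_A=2.79\times10^{12}\,$rad/s and $d=1.96\times10^{-29}\,$Cm.
For YbF, $\omega_A=9.05\times10^{10}\,$rad/s and
$d=1.31\times10^{-29}\,$Cm. The molecules start in their ground state,
$T=300\,$K and $a=1\,$nm.

Equation~(\ref{eq:lambda}) gives $\lambda\le0.88\,\kB T$ for LiH and
$\lambda\le0.40\,\kB T$ for YbF. These bounds also hold in the
non-retarded model for $z_A\ge1\,$nm. For all $\tau\ge10\,\mu$s we then
have $\Omega_\tau\le4.7\times10^{13}\,$rad/s for LiH and
$\Omega_\tau\le1.1\times10^{13}\,$rad/s for YbF.

\begin{table}[t]
\caption{\label{tab} Upper bounds on $|\bar F-\bFim|/F_0$ near a plane Au
surface at $300\,$K, valid for all $\tau\ge10\,\mu$s.}
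\begin{ruledtabular}
\begin{tabular}{llcc}
Model & Distance & LiH & YbF\\
\hline
Non-retarded, Eq.~(\ref{eq:pnr}) & $\ge1\,$nm & $2.5\%$ & $0.5\%$\\
Retarded, Eq.~(\ref{eq:pret}) & $100\,$nm & $11\%$ & $1.4\%$\\
Retarded, Eq.~(\ref{eq:pret}) & $30$--$200\,$nm & -- & $5.5\%$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} lists the resulting values of $p$. At $100\,$nm, for
instance, $y_\mathrm{P}=9.14$, $A_1=4.58$, $A_2=13.43$ and
$t_1=5.32\times10^{-16}\,$s. Expression~(\ref{eq:pret}) is convex in
$z_A$, so the last row follows from its end points, where $p<5.3\%$ and
$p<5.5\%$.

By Eq.~(\ref{eq:plane}), $F_0/2\le-\bFim\le F_0$ whatever the
orientation. The exact mean force on YbF between $30$ and $200\,$nm is
thus attractive and obeys
\begin{equation}
0.44\,F_0\le-\bar F\le1.06\,F_0
\end{equation}
for all $\tau\ge10\,\mu$s. The non-resonant second-order term alone is
about $580\,F_0$ in magnitude.


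\section{Casimir--Polder force on a thermalised molecule}

A stronger bound holds in the Gibbs state of the full
Hamiltonian~(\ref{eq:H}). Write
$\hat A_\sigma=e^{\sigma\hat H}\hat Ae^{-\sigma\hat H}$ and define the exact
polarisability at the Matsubara frequencies by
\begin{equation}
\bm{\alpha}_N=\int_0^{1/\kB T}\dif\sigma\,\cos(\hbar\xi_N\sigma)
\langle\dip_\sigma\dip\rangle.
\end{equation}
It is real and symmetric, and Fourier inversion gives
$\kB T\sum_N\bm{\alpha}_N=\langle\dip\dip\rangle$.

The operator $\hat q=\hat b_\nu+\hat b_\nu^\dagger$ obeys
\begin{equation}
[\hat H,[\hat H,\hat q]]=\hbar^2\omega_\nu^2\hat q
-2\hbar\omega_\nu\vect{g}_\nu\cdot\dip.
\end{equation}
Both $\hat q$ and $[\hat H,\hat q]$ commute with $\dip$, so
$\langle\hat q_\sigma\dip\rangle$ and its first derivative take equal
values at the two ends of the interval. Solving by Fourier series gives
\begin{equation}
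\langle\hat q\,\dip\rangle=\kB T\sum_N
\frac{2\omega_\nu\,\vect{g}_\nu\cdot\bm{\alpha}_N}
{\hbar(\omega_\nu^2+\xi_N^2)}\,.
\end{equation}
Summing over the modes, we arrive at a Lifshitz formula with the exact
polarisability (cf.\ Ref.~\cite{Intravaia16} for $T=0$). Its $N=0$ term
drops out when the image force is subtracted:
\begin{equation}
\label{eq:eq}
F-\Fim=\frac{\kB T}{\varepsilon_0}\sum_{N\ne0}\bm{\alpha}_N\!:\!
\bigl[\ten{K}(\mi|\xi_N|)-\ten{K}(0)\bigr].
\end{equation}

The remaining terms are limited by a sum rule, in the spirit of
Ref.~\cite{Falk69}. In the eigenbasis of $\hat H$, with Boltzmann weights
$p_m$,
\begin{equation}
\alpha_{N,ii}=\sum_{m,l}
\frac{(p_l-p_m)\omega_{ml}|\langle m|\hat d_i|l\rangle|^2}
{\hbar(\omega_{ml}^2+\xi_N^2)}\,,
\end{equation}
and every term is non-negative. We drop $\omega_{ml}^2$ from the
denominator and use
$[\hat d_i,[\hat H,\hat d_i]]=\hbar\omega_A(d^2-\hat d_i^2)$ to obtain
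\begin{equation}
0\le\alpha_{N,ii}\le
\frac{\omega_A(d^2-\langle\hat d_i^2\rangle)}{\hbar\xi_N^2}\,.
\end{equation}

For the plane, this implies
$\alpha_{N,xx}+\alpha_{N,yy}+2\alpha_{N,zz}\le3\omega_Ad^2/(\hbar\xi_N^2)$.
We insert this and Eq.~(\ref{eq:R1}) in Eq.~(\ref{eq:eq}). With
$\sum_{N\ne0}\xi_N^{-2}=1/(12\omega_T^2)$ and $|\Fim|\ge F_0/2$, the
result is
\begin{equation}
\label{eq:eqbound}
\biggl|\frac{F}{\Fim}-1\biggr|\le\frac{\hbar\omega_A}{4\kB T}\,.
\end{equation}
It includes retardation and holds at any coupling strength for all
$z_A\ge20a$. At room temperature the right-hand side is below $1.8\%$ for
LiH and below $0.06\%$ for YbF.


\section{Conclusions and outlook}

The cancellation of thermal force components found in
Ref.~\cite{EBS09} persists to all orders in the coupling. The exact
time-averaged force on a rigid polar molecule stays within
$F_0\,p(\Omega_\tau)$ of the image force, from a non-equilibrium initial
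state up to arbitrarily long times. No Markov or rotating-wave
approximation is involved. Conservation of energy and entropy confines
the spectrum of the dipole, in the mean-square sense, to frequencies of
order $\Omega$, and at such frequencies a nearby metal responds almost
statically.

The results have a definite scope. They concern the rotational
contribution to the force on a molecule at a fixed position. Vibrational
and electronic contributions are not included, and the latter are
significant at short distances. The image force is that of the actual
orientation distribution, which we have not determined. Near a plane it
can vary by at most a factor of two. The dynamical bound depends on the
regularisation radius, mainly through the energy $\lambda$ that is
released when the coupling is switched on. We have not proved that the
system approaches the Gibbs state, and neither bound requires this.

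For the molecules considered, the retarded bound~(\ref{eq:pret}) is
informative only up to a few hundred nanometres. It is weakened by the
small spectral weight near $\wP$ which the second
moment~(\ref{eq:moment}) cannot exclude. Equation~(\ref{eq:exact}) holds
at all distances, so bounds on higher moments of $P$ would be a natural
route to the micrometre range.


\end{document}
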